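\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{example}{Example}[section]
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}
\def\qed{\hfill$\Box$\medskip}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\cO{{\mathcal O}}
\def\m{{\mathfrak m}}
\def\Sing{\mathrm{Sing}}

\begin{document}
\title{Classification of singular and highest weight\\ Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all singular polynomials for the $(q,t)$-Dunkl operators of type $A$, and all highest weight Macdonald polynomials, provided that $q$ and $t$ are not both roots of unity. If neither is a root of unity, only quasistaircases occur. This proves a conjecture of Colmenarejo and Dunkl and a conjecture of Jolicoeur and Luque. As an application we list the Jack polynomials that describe a rotation invariant quantum Hall state on the sphere.
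\end{abstract}

\section{Introduction}
For special values of their parameters, some Jack and Macdonald polynomials are killed by operators that lower the degree. In the fractional quantum Hall effect this is the \emph{highest weight} condition, which selects trial wave functions \cite{BH1,BH2}. Its nonsymmetric counterpart is the notion of a \emph{singular} polynomial, one killed by all the Dunkl operators \cite{DJO}. Jolicoeur and Luque \cite{JL} constructed highest weight Macdonald polynomials indexed by quasistaircase partitions. They conjectured, on numerical evidence, that no other shape can occur \cite[Section VII]{JL}. Colmenarejo and Dunkl \cite{CD} constructed singular Macdonald polynomials indexed by quasistaircases, and conjectured that their list is complete \cite[Section 7]{CD}.

In the Jack limit, the singular polynomials were classified by Dunkl \cite{D1,D2}. The related composition series of the polynomial representation was conjectured by Kasatani \cite{Kas} and obtained by Enomoto \cite{En} and by Etingof and Stoica \cite{ES}, by way of the rational Cherednik algebra. That algebra sees only the ratio $m/n$ in a relation $q^mt^n=1$, whereas the Macdonald examples depend on the pair $(m,n)$. For instance, those at $q=-t^{-1}$ have no Jack limit. On the symmetric side, highest weight Jack polynomials have been studied for admissible partitions and for quasistaircases \cite{BH1,BH2,BF,DG}. The difficulty with an arbitrary partition is that a zero in the formula for the lowering operator may be cancelled by a pole of a neighbouring polynomial.

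We prove both conjectures, using an idea of Colmenarejo, Dunkl and Luque \cite{CDL}. They observed that a highest weight polynomial whose spectral vector is isolated is at the same time a homogeneous and a shifted Macdonald polynomial. It therefore vanishes at interpolation points, and they deduced factorization formulas from this. We use the same vanishing as an obstruction. A comparison of eigenvalues leaves the quasistaircases and one family of false candidates, which reduces to a rectangle. The rectangular polynomial would have to vanish at the first interpolation point. But its value there is a product in which one zero meets one pole, and so it is not zero. The comparison of eigenvalues for singular polynomials follows Dunkl \cite{D2}. The existence of the quasistaircase polynomials is quoted from \cite{JL,CD}.

Section \ref{Back} collects what we need about Macdonald polynomials, and Section \ref{Hall} recalls the physical question. Section \ref{Spec} describes the specializations and studies the critical rectangle. We classify singular polynomials in Section \ref{Sing} (Theorem \ref{thmA}) and highest weight polynomials in Section \ref{HW} (Theorem \ref{thmB}). The second theorem includes a family, with $t$ a root of unity, that is not made of quasistaircases. Section \ref{Concl} gives the consequences for Jack polynomials and for shifted polynomials.

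\section{Background}\label{Back}
Apart from Lemmas \ref{regular} and \ref{vanish}, whose short proofs we include, the facts in this section are quoted from \cite{Mac,Ch,Knop,Sahi,Mar,Mathas}. Our conventions are those of \cite{CDL}, except that operators act on the left.

\subsection{Vectors and partitions}
Partitions have $N$ parts, some of which may be zero. For $v\in\N^N$ we write $v^+$ for its decreasing rearrangement. The \emph{ranks} and the \emph{spectral vector} of $v$ are
\[
r_i(v)=\#\{j:v_j<v_i\}+\#\{j>i:v_j=v_i\},\qquad
\langle v\rangle_i=q^{v_i}t^{r_i(v)}.
\]
Thus $\langle\lambda\rangle_i=q^{\lambda_i}t^{N-i}$ for a partition $\lambda$, and $\langle0\rangle=(t^{N-1},\dots,t,1)$.

For vectors of the same size, $u<v$ means that $(u^+,u)$ precedes $(v^+,v)$ lexicographically. The \emph{leading exponent} of a homogeneous polynomial is its largest exponent for this order. A box of a partition has arm $a$, leg $l$, coarm $a'$ and coleg $l'$. We abbreviate
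\[
[a,b]=1-q^at^b .
\]

\subsection{Hecke algebra and Dunkl operators}
Let $s_i$ exchange $x_i$ and $x_{i+1}$, and put
\[
T_if=tf+\frac{tx_{i+1}-x_i}{x_{i+1}-x_i}\,(s_if-f),\qquad
(\omega f)(x)=f(x_N/q,x_1,\dots,x_{N-1}).
\]
The $T_i$ generate an action of the Hecke algebra $\mathcal H$, with $(T_i-t)(T_i+1)=0$. The polynomial $T_ix^v$ is a combination of $x^v$, of $x^{s_iv}$ and of monomials $x^u$ with $u^+<v^+$. If $v_i<v_{i+1}$, the coefficient of $x^{s_iv}$ is $1$.

The \emph{Cherednik operators} $\xi_i$ and the \emph{Dunkl operators} $D_i$ are given by
\[
\begin{array}{ll}
\xi_N=t^{1-N}\omega T_1\cdots T_{N-1},\qquad&\xi_i=tT_i^{-1}\xi_{i+1}T_i^{-1},\\[2pt]
D_N=x_N^{-1}(1-\xi_N),&D_i=tT_i^{-1}D_{i+1}T_i^{-1}.
\end{array}
\]
The $D_i$ lower the degree of polynomials by one. Both $\xi_j$ and $D_j$ commute with $T_i$ for $j\ne i,i+1$. The $\xi_i$ commute with each other and are triangular:
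\begin{equation}\label{tri}
\xi_ix^v=\langle v\rangle_i^{-1}x^v+\text{smaller monomials}.
\end{equation}

A polynomial is \emph{singular} if all the $D_i$ kill it. The relations above show that the space $\Sing$ of singular polynomials is graded and stable under $\mathcal H$. On it $\xi_N=1$, so the $\xi_i^{-1}$ act as the Jucys--Murphy elements of $\mathcal H$. Their eigenvalues are powers of $t$.

If $t$ is not a root of unity, $\mathcal H$ is semisimple. The irreducible module of shape $\tau$ then has a basis $p_S$ indexed by the tableaux $S$ of shape $\tau$ that are built by adding the entries $N,N-1,\dots,1$ in this order. The $i$th Jucys--Murphy element acts on $p_S$ by $t^{c_i}$, where $c_i$ is the content of the box of $i$.

\subsection{Macdonald polynomials}
For generic $(q,t)$, the nonsymmetric polynomial $E_v$ is the monic joint eigenfunction of the $\xi_i$ with leading exponent $v$. The symmetric polynomial $P_\lambda$ is the monic joint eigenfunction of the Macdonald operators with leading exponent $\lambda$. Its eigenvalues are the elementary symmetric functions of $\langle\lambda\rangle$. Let $T_{q,i}$ multiply $x_i$ by $q$. The first Macdonald operator and the lowering operator are
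\[
\mathcal D=\sum_iA_iT_{q,i},\qquad
L^+=\sum_iA_i\,\frac{1-T_{q,i}}{(1-q)x_i},\qquad\text{where }A_i=\prod_{j\ne i}\frac{tx_i-x_j}{x_i-x_j}.
\]
We say that $P_\lambda$ has \emph{highest weight} if $L^+P_\lambda=0$.

For a partition $\lambda$ we have, up to a monomial in $q$ and $t$,
\begin{equation}\label{eval}
E_\lambda(\langle0\rangle)=\prod_{\Box\in\lambda}\frac{[a'+1,N-l']}{[a+1,l+1]},\qquad
P_\lambda(\langle0\rangle)=\prod_{\Box\in\lambda}\frac{[a',N-l']}{[a,l+1]}.
\end{equation}
We shall also use the following two facts.
\begin{itemize}
\item[(I)] The polynomial $\prod_{\Box\in\lambda}[a,l+1]\cdot P_\lambda$ has coefficients in $\Z[q,t]$.
\item[(R)] The coefficient of $x_1^{\lambda_1}$ in $P_\lambda$ is $P_{(\lambda_2,\dots,\lambda_N)}$, and that of $x_N^{\lambda_N}$ is $P_{(\lambda_1,\dots,\lambda_{N-1})}$.
\end{itemize}

From now on we fix a point $(q_0,t_0)\in(\C^*)^2$. Let $\cO$ be the local ring of $\C[q^{\pm1},t^{\pm1}]$ at this point and $\m$ its maximal ideal. A polynomial is \emph{defined} if its coefficients lie in $\cO$, and it can then be specialized. The words singular and highest weight always refer to this specialization.

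\begin{lemma}\label{regular}
Suppose that no $u\neq v$ satisfies $\langle u\rangle=\langle v\rangle$ at $(q_0,t_0)$. Then $E_v$ is defined, and it spans the joint eigenspace of the specialized $\xi_i$ with eigenvalues $\langle v\rangle_i^{-1}$. Likewise, $P_\lambda$ is defined if no other partition has the same spectral vector up to order.
\end{lemma}
{\it Proof.} For each $u<v$ choose $i$ such that $\langle u\rangle_i\ne\langle v\rangle_i$ at $(q_0,t_0)$. Applying all the operators $(\xi_i-\langle u\rangle_i^{-1})/(\langle v\rangle_i^{-1}-\langle u\rangle_i^{-1})$ to $x^v$ gives $E_v$, and the denominators are units of $\cO$. By \eqref{tri}, every nonzero homogeneous vector of the eigenspace has leading exponent $v$, so the eigenspace is a line. The symmetric case is the same. \qed

\subsection{Vanishing properties}
The shifted polynomials $M_v$ are the joint eigenfunctions of Knop's operators $\Xi_i=\xi_i+D_i$. Their symmetrizations $MS_\lambda$ are eigenfunctions of $\sum_i\Xi_i$. The top degree parts of $M_v$ and $MS_\lambda$ are proportional to $E_v$ and $P_\lambda$. For generic parameters, $M_v$ vanishes at $\langle u\rangle$ whenever $|u|\le|v|$ and $u\ne v$.

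A singular eigenfunction of the $\xi_i$ is also an eigenfunction of the $\Xi_i$. It therefore keeps the first of these zeros, whether or not $M_v$ is defined.

\begin{lemma}\label{vanish}
Assume $t_0\neq1$. Let $p$ be singular, with $\xi_ip=\zeta_i^{-1}p$ for all $i$. If $\zeta\ne\langle0\rangle$, then $p(\langle0\rangle)=0$.
\end{lemma}
{\it Proof.} At the point $\langle0\rangle$ we have $x_i=tx_{i+1}$ and $x_N=1$. Hence $(T_if)(\langle0\rangle)=tf(\langle0\rangle)$ and $(\Xi_Nf)(\langle0\rangle)=f(\langle0\rangle)$ for every $f$. Since $\Xi_i=tT_i^{-1}\Xi_{i+1}T_i^{-1}$, it follows that $(\Xi_if)(\langle0\rangle)=\langle0\rangle_i^{-1}f(\langle0\rangle)$. Now take $f=p$, for which $\Xi_ip=\zeta_i^{-1}p$. \qed

\section{Jack polynomials and the quantum Hall effect}\label{Hall}
The Jack polynomial $P^{(\alpha)}_\lambda$ is the limit of $P_\lambda$ for $q=t^\alpha$ and $t\to1$. In this limit $L^+$ becomes $\sum_i\partial/\partial x_i$, so highest weight means translation invariance.

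A state of $N$ bosons in the lowest Landau level on a sphere with flux $N_\phi$ is a symmetric polynomial of degree at most $N_\phi$ in each variable. The rotations of the sphere are generated by $L^+$ and by
\[
L^-=N_\phi\sum_ix_i-\sum_ix_i^2\frac{\partial}{\partial x_i}.
\]
A uniform ground state is killed by both operators. Bernevig and Haldane \cite{BH1} showed that this holds for the Jack polynomials with
\begin{equation}\label{kr}
\alpha=-\frac{k+1}{r-1},\qquad \lambda=\big((Kr)^k,\dots,(2r)^k,r^k,0^k\big),
\end{equation}
where $k,K\ge1$, $r\geq2$ and $\gcd(k+1,r-1)=1$. These include the bosonic Laughlin, Moore--Read and Read--Rezayi states. It is natural to ask whether other Jack polynomials, with possibly non-admissible partitions, give further uniform states. Corollary \ref{sphere} shows that they do not.

\section{Specializations and quasistaircase partitions}\label{Spec}
\subsection{The group of relations}
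We assume throughout that \emph{$q_0$ and $t_0$ are not both roots of unity}. The group
\[
R=\{(a,b)\in\Z^2:q_0^at_0^b=1\}
\]
then has rank at most one. If $R\ne0$, we write $R=\Z(m,n)$ with $m\ge1$, or with $m=0$ and $n\ge1$. The integers $m$ and $n$ need not be coprime.

The point is \emph{resonant} if $m\ge1$ and $n\ge1$. In that case neither parameter is a root of unity, and we put $\varpi=[m,n]$. The bracket $[a,b]$ is a unit of $\cO$ if $(a,b)\notin R$. For $e\geq1$, the quotient $[em,en]/\varpi$ is a unit with value $e$.

\subsection{Quasistaircases}
Let the point be resonant with $n\ge2$, and let $1\le d\le N/n$. Write
\[
N=(dn-1)+(K-1)(n-1)+k,\qquad K\ge1,\quad 1\le k\le n-1,
\]
and put $\tau^{(d)}=(dn-1,(n-1)^{K-1},k)$.

We define two partitions $\nu^{(d)}$ and $\lambda^{(d)}$. Both have $dn-1$ parts equal to zero and $K$ distinct nonzero parts. The largest part has multiplicity $k$, and the other nonzero parts have multiplicity $n-1$. The $s$th smallest nonzero part is
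\[
(d+s-1)m\ \text{ in }\nu^{(d)},\qquad (d+s-1)m+s\ \text{ in }\lambda^{(d)}.
\]
The following existence results are known.

\begin{theorem}\label{known}
Let the point be resonant with $n\ge2$, and let $1\le d\le N/n$.
\begin{enumerate}
\item {\rm\cite{CD}} There is an irreducible $\mathcal H$-module $\mathcal S_d\subset\Sing$ of shape $\tau^{(d)}$. It has a basis of polynomials $E_v$, all defined, where $v$ runs over certain rearrangements of $\nu^{(d)}$.
\item {\rm\cite{JL}, \cite[Theorem 7.1]{CDL}} The polynomial $P_{\lambda^{(d)}}$ is defined and has highest weight.
\end{enumerate}
\end{theorem}
The operators of \cite{CD} are ours with $q$, $t$ and the $T_i$ inverted, which does not change $R$. The parameters $\ell$, $s$, $r$ of \cite{CDL} are our $n-1$, $m+1$, $(d-1)m$.

\subsection{On the spectral vector of a rectangle}
In this subsection the point is resonant, $n=1$ is allowed, and
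\[
d\ge2,\qquad N=(d+1)n-1,\qquad \kappa=\big((dm)^n,0^{dn-1}\big).
\]

\begin{lemma}\label{alone}
If $v\in\N^N$ and $\langle v\rangle=\langle\kappa\rangle$ at $(q_0,t_0)$, then $v=\kappa$.
\end{lemma}
{\it Proof.} We have $\langle\kappa\rangle_i=t_0^{c_i}$, where
\[
c=(n-2,\dots,0,-1,\ dn-2,\dots,1,0).
\]
So $v_i=me_i$ and $r_i(v)=c_i+ne_i$ for some integers $e_i\ge0$.

Group the positions $i$ into \emph{layers} according to the value of $e_i$, and order the layers by increasing value. Within a layer the ranks are consecutive and decrease from left to right. Hence the $c_i$ of a layer fill an interval $[\beta,\gamma]$, in decreasing order. If this layer has value $e$, and the next one has value $e'$ and interval $[\beta',\gamma']$, then
\begin{equation}\label{next}
\beta'=\gamma+1-n(e'-e)\le\gamma+1-n .
\end{equation}

Position $n+1$ carries the largest entry of $c$, so it is the leftmost position of its layer. That layer thus lies among the positions $i>n$, and its interval is $[\beta',dn-2]$ with $\beta'\ge0$. Suppose another layer precedes it. By \eqref{next}, the upper end $\gamma$ of that layer satisfies $\gamma\ge\beta'+n-1$. Then $\gamma$ belongs to both intervals and $\gamma\geq n-1$. This is impossible, since each integer $\geq n-1$ occurs at most once in $c$.

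So the layer of position $n+1$ is the first one. Its smallest rank is $0$, which forces $\beta'=0$ and the value $e=0$. It therefore consists of all the positions $i>n$.

By \eqref{next}, the interval of the second layer starts at an element of $[-1,n-2]$ congruent to $-1$ modulo $n$. So it starts at $-1$, and the layer has value $d$. A third layer would start at $-1$ or below, but $-1$ has been used. Hence $v=\kappa$. \qed

\begin{proposition}\label{rect}
No singular joint eigenfunction of the $\xi_i$ has leading exponent $\kappa$.
\end{proposition}
{\it Proof.} Let $p$ be such an eigenfunction. By \eqref{tri} and Lemmas \ref{regular} and \ref{alone}, $E_\kappa$ is defined and $p$ is a nonzero multiple of it. Lemma \ref{alone} also gives $\langle\kappa\rangle\ne\langle0\rangle$, so $p(\langle0\rangle)=0$ by Lemma \ref{vanish}.

On the other hand, by \eqref{eval}, $E_\kappa(\langle0\rangle)$ is a monomial times
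\[
\prod_{j=1}^{dm}\prod_{i=1}^{n}\frac{[j,\ dn-1+i]}{[j,\ i]} .
\]
The only factor of the numerator that is not a unit is $[dm,dn]$. In the denominator it is $[m,n]$. Their quotient has value $d$, so $E_\kappa(\langle0\rangle)\ne0$ at $(q_0,t_0)$, a contradiction. \qed

\begin{example}\rm
Take $q_0=t_0^{-2}$ and $d=2$. Then $\kappa=(2,2,0,0,0)$, and its spectral vector is the content vector of a tableau of shape $(3,2)$. Eigenvalues alone do not exclude it. However, the product
\[
\frac{[1,4]\,[2,4]\,[1,5]\,[2,5]}{[1,1]\,[2,1]\,[1,2]\,[2,2]}
\]
does not vanish, because $[2,4]/[1,2]=1+qt^2$ has value $2$.
\end{example}

\section{Singular polynomials}\label{Sing}
\subsection{Removing a variable}
\begin{lemma}\label{remove}
Let $N\geq2$, and let $p$ be a singular joint eigenfunction of the $\xi_i$ whose leading exponent is a partition $\lambda$. Then the coefficient of $x_1^{\lambda_1}$ in $p$ is a singular joint eigenfunction in the variables $x_2,\dots,x_N$, with leading exponent $(\lambda_2,\dots,\lambda_N)$.
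\end{lemma}
{\it Proof.} Let $V$ be the space of polynomials of degree at most $\lambda_1$ in each variable. It contains $p$ and is stable under $\omega$ and the $T_i$. For $f\in V$, let $\bar f$ be the coefficient of $x_1^{\lambda_1}$. The map $f\mapsto\bar f$ commutes with $T_2,\dots,T_{N-1}$ and with division by $x_N$.

Letting $x_2\to\infty$ in the definition of $T_1$, we see that the coefficient of $x_2^{\lambda_1}$ in $T_1f$ is $t\bar f(x_1,x_3,\dots,x_N)$. Therefore
\[
\overline{\omega T_1f}=t\,\bar f(x_N/q,x_2,\dots,x_{N-1}).
\]
It follows that $f\mapsto\bar f$ intertwines $\xi_N$ with the last Cherednik operator in $x_2,\dots,x_N$. By the recursive definitions, it intertwines $\xi_i$ and $D_i$ with their analogues for all $i\ge2$. The statement about the leading exponent follows from the definition of the order. \qed

\subsection{The shape of a singular module}
\begin{lemma}\label{lead}
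Assume that $t_0$ is not a root of unity. Let $M$ be an irreducible $\mathcal H$-module of homogeneous singular polynomials, and let $\lambda$ be the largest exponent that occurs in $M$. Then $\lambda$ is a partition. It is the leading exponent of some basis vector $p_S$, and the contents of $S$ satisfy
\begin{equation}\label{cont}
(\lambda_i,\ N-i-c_i)\in R\qquad(1\le i\le N).
\end{equation}
\end{lemma}
{\it Proof.} Let $p\in M$ have leading exponent $\lambda$. If $\lambda_i<\lambda_{i+1}$, then $T_ip$ contains the larger exponent $s_i\lambda$, which is absurd. So $\lambda$ is a partition. It occurs in some $p_S$, and \eqref{tri} gives $q_0^{\lambda_i}t_0^{N-i}=t_0^{c_i}$. \qed

\begin{proposition}\label{shape}
In Lemma \ref{lead}, suppose that the point is resonant and that $\lambda\neq0$. Then $n\ge2$, and for some $d\leq N/n$ the module $M$ has shape $\tau^{(d)}$ and $\lambda=\nu^{(d)}$. Moreover, $S$ is the tableau filled row by row.
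\end{proposition}
{\it Proof.} By \eqref{cont} we have $\lambda_i=me_i$ and $c_i=N-i-ne_i$, with $e_1\ge\dots\ge e_N\geq0$. Since $c_N=0$, we have $e_N=0$.

Suppose that the entries $N,\dots,i+1$ have been placed row by row, and that $i+1$ is at the end of row $r$, which has length $h$. Then $c_{i+1}=h-r$, and
\[
c_i=c_{i+1}+1-n(e_i-e_{i+1})\le h-r+1 .
\]
The addable boxes in rows above $r$ have contents greater than $h-r+1$. So there are two cases. Either $e_i=e_{i+1}$ and $i$ extends row $r$, or $i$ starts row $r+1$ and $h+1=n(e_i-e_{i+1})$.

By induction, $S$ is filled row by row. If $\tau$ is its shape, every row but the last has length $\tau_r=d_rn-1$ with $d_r\ge1$, and
\[
\lambda=\big(\dots,((d_1+d_2)m)^{\tau_3},\ (d_1m)^{\tau_2},\ 0^{\tau_1}\big).
\]
There are at least two rows, since $\lambda\ne0$. Put $d=d_1$.

Suppose that $\tau_2\ge n$. Then $dn-1\ge n$, so $d\ge2$. Apply Lemma \ref{remove} to $p_S$ until $(d+1)n-1$ variables remain. We obtain a singular eigenfunction with leading exponent $((dm)^n,0^{dn-1})$, contrary to Proposition \ref{rect}.

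Hence $1\le\tau_2\le n-1$, and in particular $n\ge2$. All the rows after the first have length at most $n-1$. This forces $d_r=1$ for $r\ge2$, so $\tau=\tau^{(d)}$ and $\lambda=\nu^{(d)}$. \qed

The restriction $\tau_2<n$ is the analogue of James's criterion for a Specht module to contain the trivial module \cite[Theorem 24.4]{James}.

\subsection{Classification}
\begin{theorem}\label{thmA}
Suppose that $q_0$ and $t_0$ are not both roots of unity.
\begin{enumerate}
\item If $R=\Z(m,n)$ with $m\ge1$ and $n\ge2$, then
$\displaystyle\Sing=\C\oplus\bigoplus_{1\le d\le N/n}\mathcal S_d$.
\item If $q_0$ is a primitive $m$th root of unity, then $\Sing$ is the space of symmetric polynomials in $x_1^m,\dots,x_N^m$.
\item In all other cases $\Sing=\C$.
\end{enumerate}
\end{theorem}
{\it Proof.} Suppose first that $t_0$ is a root of unity. Each nonzero homogeneous component of $\Sing$ contains a joint eigenfunction of the $\xi_i$. Let $v$ be its leading exponent. By \eqref{tri}, every $q_0^{v_i}$ is a power of $t_0$. Since $q_0$ is not a root of unity, $v=0$.

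Now let $t_0$ not be a root of unity. Then $\Sing$ is a direct sum of modules $M$ as in Lemma \ref{lead}. We always have $c_i\le N-i$. So if $R=0$ or $n<0$, condition \eqref{cont} gives $\lambda=0$.

If $n=0$, it gives $c_i=N-i$ and $m\mid\lambda_i$. Every $M$ is then the trivial module. Thus every homogeneous singular polynomial is symmetric and has a leading exponent divisible by $m$. Conversely, a symmetric polynomial in the $x_i^m$ is fixed by $\xi_N$ and is an eigenvector of the $T_i$, so it is singular. Subtracting leading terms proves part 2.

There remains the resonant case. By Proposition \ref{shape}, there is no nonconstant singular polynomial if $n=1$. For $n\geq2$, the nonconstant modules have shapes $\tau^{(d)}$, and those of a given shape all have degree $|\nu^{(d)}|$. In the isotypic component of shape $\tau^{(d)}$, consider the joint eigenspace attached to the tableau filled row by row. Each of its nonzero vectors generates an irreducible module, and so has leading exponent $\nu^{(d)}$ by Proposition \ref{shape}. This eigenspace therefore has dimension at most one, and the shape occurs at most once. It does occur, by Theorem \ref{known}. \qed

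\begin{example}\rm
Let $N=5$ and $q_0=-t_0^{-1}$, so that $R=\Z(2,2)$. Then $\Sing$ has dimension $8$. Besides the constants, it contains the line $\mathcal S_1$, with $\nu^{(1)}=(8,6,4,2,0)$, and the six-dimensional module $\mathcal S_2$ of shape $(3,1,1)$, with $\nu^{(2)}=(6,4,0,0,0)$.
\end{example}

\section{Highest weight polynomials}\label{HW}
\subsection{The action of $L^+$}
A \emph{corner} of $\lambda$ is an index $k$ such that subtracting $1$ from $\lambda_k$ leaves a partition, which we denote by $\lambda_{(k)}$. For a corner $k$, put $v=\lambda_k$ and $\rho=N-k$. Let $v_0<\dots<v_r$ be the distinct values among $\lambda_{k+1},\dots,\lambda_N$. Let $b_s$ be the number of parts smaller than $v_s$, and set $b_{r+1}=\rho$. The next formula is a form of Lassalle's \cite{Las}.

\begin{proposition}\label{lower}
For generic $(q,t)$ we have $L^+P_\lambda=\sum_kC_kP_{\lambda_{(k)}}$, the sum being over the corners, with
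\begin{equation}\label{Ck}
C_k=\frac{[v,\rho]}{[1,0]}\prod_{s=0}^{r}
\frac{[v-v_s,\ \rho-b_{s+1}]\ [v-v_s-1,\ \rho-b_s+1]}
{[v-v_s,\ \rho-b_s]\ [v-v_s-1,\ \rho-b_{s+1}+1]} .
\end{equation}
The product is empty when $k=N$.
\end{proposition}
{\it Proof.} Let $y=\sum_ix_i^{-1}$. The residue theorem for $z^{-2}\prod_j(tz-x_j)/(z-x_j)$ gives $\sum_iA_ix_i^{-1}=y$. Hence
\[
(1-q)L^+=y-\frac{\mathcal Dy-y\mathcal D}{q^{-1}-1}.
\]
The Pieri rule for the elementary symmetric function of degree $N-1$ \cite[VI.6]{Mac} reads $yP_\lambda=\sum_k\psi_kP_{\lambda_{(k)}}$, with
\[
\psi_k=\prod_{j>k}\frac{[\lambda_k-\lambda_j,\ j-k-1]\ [\lambda_k-\lambda_j-1,\ j-k+1]}{[\lambda_k-\lambda_j,\ j-k]\ [\lambda_k-\lambda_j-1,\ j-k]} .
\]
When $\lambda_N=0$, this sum has an additional Laurent term with $k=N$. Passing from $\lambda$ to $\lambda_{(k)}$ changes the eigenvalue of $\mathcal D$ by $(q^{-1}-1)\langle\lambda\rangle_k$. So $(1-q)C_k=(1-\langle\lambda\rangle_k)\psi_k$, and the Laurent term disappears. Finally, $\psi_k$ telescopes along each block of equal parts. \qed

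\subsection{The resonant case}
In this subsection the point is resonant. For a corner $k<N$ we write $g=v-v_r$ for the gap below it, and $\mu=\rho-b_r$ for the multiplicity of $v_r$.

\begin{lemma}\label{units}
Let $N\ge2$ and $\lambda\neq0$. Suppose that $(\lambda_2,\dots,\lambda_N)$ is zero, or is one of the partitions $\lambda^{(d)}$ for $N-1$ variables. Let $k$ be the multiplicity of $\lambda_1$. Then
\[
C_k=\text{\rm unit}\cdot\frac{[g-1,\ \mu+1]}{[g-1,\ 1]} .
\]
Moreover, $\langle\lambda\rangle_k-\langle\lambda\rangle_{k'}$ is a unit for every other corner $k'$.
\end{lemma}
{\it Proof.} Since $v_0=b_0=0$, the factor $[v,\rho]$ cancels in \eqref{Ck}. If $r=0$, the other factors are the two displayed ones and the units $[g,0]$ and $[1,0]$, and there is no other corner.

Let $r\ge1$. We use the following test: if $a>jm$ and $b<(j+1)n$ for some integer $j\ge0$, then $(a,b)\notin R$. Take $j=r-s$. Consecutive values $v_s$ differ by at least $m+1$, and the nonzero ones have multiplicity at most $n-1$. Therefore
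\[
v-v_s\ge j(m+1)+1,\qquad \rho-b_{s+1}\le j(n-1),
\]
and $\rho-b_s\le(j+1)(n-1)$ if $s\ge1$. The test shows that the following brackets are units:
\[
\begin{array}{ll}
[v-v_s,\ \rho-b_{s+1}]\quad(0\le s\le r),\qquad&[v-v_s-1,\ \rho-b_{s+1}+1]\quad(0\le s<r),\\[2pt]
{}[v-v_s,\ \rho-b_s]\quad(1\le s\le r),&[v-v_s-1,\ \rho-b_s+1]\quad(1\le s<r).
\end{array}
\]
The bracket $[v-1,\rho+1]$ is also a unit. Indeed, the test applies with $j=d+r-1$, because $v-1\ge v_r>(d+r-1)m$ and $\rho+1\le dn+r(n-1)$.

Only the two brackets of the statement remain. The other corners have spectral values $q^{v_s}t^{b_s}$ with $1\le s\le r$. So the last assertion follows from the fact that $[v-v_s,\rho-b_s]$ is a unit. \qed

\begin{proposition}\label{nec}
If $\lambda\ne0$ and $P_\lambda$ is defined and has highest weight, then $n\ge2$ and $\lambda=\lambda^{(d)}$ for some $d$.
\end{proposition}
{\it Proof.} We use induction on $N$. For $N=1$ there is no such $\lambda$, because $q_0$ is not a root of unity.

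Let $N\ge2$, and let $x_1\to\infty$ in $L^+P_\lambda$. The term $i=1$ is $O(x_1^{\lambda_1-1})$, and in the other terms $(tx_i-x_1)/(x_i-x_1)$ tends to $1$. By (R), the polynomial $P_{(\lambda_2,\dots,\lambda_N)}$ is therefore defined and has highest weight. The induction hypothesis puts us in the situation of Lemma \ref{units}, and it also gives $k\le n$.

By assumption, $L^+P_\lambda$ has its coefficients in $\m$. For each corner $k'\ne k$, apply to it the operator $\mathcal D$ minus the eigenvalue of $\lambda_{(k')}$. These operators preserve the property of having coefficients in $\m$. By Proposition \ref{lower} and Lemma \ref{units}, the result is a unit times $C_kP_{\lambda_{(k)}}$. Hence
\begin{equation}\label{key}
C_kP_{\lambda_{(k)}}\ \text{ has all its coefficients in }\m .
\end{equation}

In particular $C_k\in\m$. By Lemma \ref{units}, there is an integer $e\ge1$ such that
\[
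g=em+1,\qquad\mu=en-1 .
\]
Since $\mu\ge1$, the pair $(g-1,1)$ is not in $R$. Thus $C_k$ is $\varpi$ times a unit. If $r\ge1$, then $\mu\le n-1$, and so $e=1$. It follows that $\lambda$ is one of the $\lambda^{(d)}$ as soon as $k\le n-1$.

It remains to exclude $k=n$. In that case we extract coefficients in the last variables by (R), until $n+\mu$ variables remain. This turns $P_{\lambda_{(n)}}$ into $(x_1\cdots x_{n+\mu})^{v_r}P_\eta$, where
\[
\eta=(g^{n-1},\ g-1,\ 0^{\mu}).
\]
By \eqref{key}, the coefficients of $\varpi P_\eta$ lie in $\m$.

We evaluate $P_\eta$ at $\langle0\rangle$ by \eqref{eval}. In a numerator $[a',n+\mu-l']$, the second entry lies between $en$ and $(e+1)n-1$. Such a factor fails to be a unit only for the box in row $n$ and column $g$, and this box is not in $\eta$. A denominator $[a,l+1]$ fails to be a unit only if $l=n-1$ and $a=m$. There is exactly one such box, in the first row. It lies in column $g-m$ if $n\ge2$. If $n=1$, it lies in column $(e-1)m$, which is positive because $e-1=\mu\geq1$. So $\varpi P_\eta(\langle0\rangle)$ is a unit, a contradiction. \qed

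\begin{example}\rm
Let $q_0=t_0^{-2}$, $N=3$ and $\lambda=(2,2,0)$. The only coefficient $C_2$ vanishes, but $P_{(2,1,0)}$ has a pole, and $P_\lambda$ does not have highest weight. This is visible in the Jack limit, where $P^{(-2)}_\lambda=m_{22}-2m_{211}$ and $L^+P^{(-2)}_\lambda=-12x_1x_2x_3$.
\end{example}

\subsection{Classification}
\begin{theorem}\label{thmB}
Suppose that $q_0$ and $t_0$ are not both roots of unity, and let $\lambda\ne0$. Then $P_\lambda$ is defined and has highest weight exactly in the following cases.
\begin{enumerate}
\item $R=\Z(m,n)$ with $m\ge1$ and $n\ge2$, and $\lambda=\lambda^{(d)}$ for some $1\le d\le N/n$.
\item $q_0$ is a primitive $m$th root of unity with $m\ge2$, and $m$ divides every part of $\lambda$.
\item $t_0$ is a primitive $n$th root of unity with $n\ge2$, and each of $0,1,\dots,\lambda_1-1$ occurs in $\lambda$ with multiplicity congruent to $-1$ modulo $n$.
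\end{enumerate}
\end{theorem}
{\it Proof.} At a resonant point, this is Proposition \ref{nec} together with Theorem \ref{known}.

At any other point, all the symmetric Macdonald polynomials are defined. If $R=0$, or if $m\geq1$ and $n\le0$, this follows from (I). If $m=0$, the spectral vector of a partition determines its parts, and Lemma \ref{regular} applies. The specialized polynomials are linearly independent. So $P_\lambda$ has highest weight if and only if $C_k$ vanishes for every corner $k$.

If $R=0$ or $n<0$, every bracket in \eqref{Ck} is a unit, and no $C_k$ vanishes.

If $n=0$, only brackets with second entry $0$ can fail to be units. Hence $C_k$ is a unit times $1+q+\dots+q^{g-1}$, where we set $g=\lambda_N$ if $k=N$. This gives case 2.

If $m=0$, only brackets with first entry $0$ can fail to be units. These occur only when $k<N$ and $g=1$, and then $C_k$ is a unit times $1+t+\dots+t^{\mu}$. This gives case 3. \qed

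\begin{example}\rm
At $t_0=-1$, the polynomial $P_{(2,1,1,1,0)}$ has highest weight for every $q_0$ that is not a root of unity. Its partition is not a quasistaircase. So the conjecture of \cite{JL} requires that $t$ not be a root of unity.
\end{example}

\section{Conclusion and perspectives}\label{Concl}
\subsection{Jack polynomials}
\begin{corollary}\label{jack}
Let $\alpha\in\C^*$ and $\lambda\ne0$. The Jack polynomial $P_\lambda^{(\alpha)}$ has no pole at $\alpha$ and is translation invariant if and only if $\alpha=-n/m$, with $m\ge1$ and $n\ge2$ coprime, and $\lambda=\lambda^{(d)}$ for some $d$.
\end{corollary}
{\it Proof.} Formula \eqref{eval} for $P_\lambda$, properties (I) and (R), and Proposition \ref{lower} hold in the Jack limit. There $[a,b]$ means $a\alpha+b$, and $\langle0\rangle=(1,\dots,1)$. Let $\cO$ be the local ring at $\alpha$, and let $R=\{(a,b):a\alpha+b=0\}$. Replace $\mathcal D$ by the Laplace--Beltrami operator. Up to a nonzero constant, its eigenvalues on $\lambda_{(k)}$ and $\lambda_{(k')}$ differ by $[\lambda_k-\lambda_{k'},k'-k]$. The proofs of Section \ref{HW} then apply unchanged and give necessity.

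Conversely, let $\lambda=\lambda^{(d)}$. Two nonzero parts whose indices differ by $n-1$ differ by at least $m+1$. So a box with $l+1=en$ has $a\ge e(m+1)$, and no hook $a\alpha+l+1$ vanishes. By (I), the Jack polynomial has no pole and is the limit of $P_\lambda$ at $(q,t)=(u^{-n},u^m)$ as $u\to1$. Theorem \ref{known} shows that it is translation invariant. \qed

\begin{corollary}\label{sphere}
For $\alpha\neq0$, the only nonconstant Jack polynomials killed by both $L^+$ and $L^-$ are those of \eqref{kr}.
\end{corollary}
{\it Proof.} The coefficient of $x_1^{\lambda_1+1}$ in $L^-P_\lambda^{(\alpha)}$ shows that $N_\phi=\lambda_1$. Hence $P_\lambda^{(\alpha)}$ is an invariant of $SL_2$, and in particular
\[
(x_1\cdots x_N)^{\lambda_1}P^{(\alpha)}_\lambda(1/x_1,\dots,1/x_N)=\pm P^{(\alpha)}_\lambda .
\]
The left side is the Jack polynomial of $(\lambda_1-\lambda_N,\dots,\lambda_1-\lambda_1)$. So $\lambda_1$ and $0$ have the same multiplicity in $\lambda$. By Corollary \ref{jack} we have $\lambda=\lambda^{(d)}$, and the condition reads $k=dn-1$. Since $k\le n-1$, this forces $d=1$ and $k=n-1$. This is \eqref{kr} with $r=m+1$. \qed

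\subsection{Homogeneous shifted polynomials}
The factorizations of \cite{CDL} rest on the homogeneity of certain shifted polynomials. There are no further instances of this phenomenon.

\begin{corollary}
Suppose that neither $q_0$ nor $t_0$ is a root of unity. If a nonconstant $M_v$, normalized to be monic, is defined and homogeneous, then $v^+=\nu^{(d)}$ for some $d$. If the same holds for $MS_\lambda$, then $\lambda=\lambda^{(d)}$ for some $d$.
\end{corollary}
{\it Proof.} Comparing degrees in the eigenvalue equation for $\Xi_i=\xi_i+D_i$ shows that $M_v$ is singular, and Theorem \ref{thmA} applies. In the same way, $MS_\lambda=P_\lambda$ is killed by $\sum_iD_i$. On symmetric polynomials this operator is a nonzero multiple of $L^+$ with $q$ and $t$ inverted. The inversion changes neither $P_\lambda$ nor $R$, so Theorem \ref{thmB} applies. \qed

\subsection{Other specializations}
We have not treated the case where $q_0$ and $t_0$ are both roots of unity. The group $R$ then has rank two, so that several resonances act at once, and the Hecke algebra need not be semisimple. The classification in that case remains open, as does, to our knowledge, its analogue for the hyperoctahedral group.

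\begin{thebibliography}{99}
\bibitem{BF} W. Baratta and P. J. Forrester, Jack polynomial fractional quantum Hall states and their generalizations, \emph{Nuclear Phys. B} 843 (2011).
\bibitem{BH1} B. A. Bernevig and F. D. M. Haldane, Model fractional quantum Hall states and Jack polynomials, \emph{Phys. Rev. Lett.} 100 (2008), 246802.
\bibitem{BH2} B. A. Bernevig and F. D. M. Haldane, Generalized clustering conditions of Jack polynomials at negative Jack parameter $\alpha$, \emph{Phys. Rev. B} 77 (2008), 184502.
\bibitem{Ch} I. Cherednik, Nonsymmetric Macdonald polynomials, \emph{Int. Math. Res. Not.} (1995).
\bibitem{CD} L. Colmenarejo and C. F. Dunkl, Singular nonsymmetric Macdonald polynomials and quasistaircases, \emph{SIGMA} 16 (2020), arXiv:1909.00071.
\bibitem{CDL} L. Colmenarejo, C. F. Dunkl and J.-G. Luque, Factorizations of symmetric Macdonald polynomials, arXiv:1707.00897.
\bibitem{DG} P. Desrosiers and J. Gatica, Jack polynomials with prescribed symmetry and some of their clustering properties, \emph{Ann. Henri Poincar\'e} 16 (2015).
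\bibitem{D1} C. F. Dunkl, Singular polynomials for the symmetric groups, \emph{Int. Math. Res. Not.} (2004).
\bibitem{D2} C. F. Dunkl, Singular polynomials and modules for the symmetric groups, \emph{Int. Math. Res. Not.} (2005).
\bibitem{DJO} C. F. Dunkl, M. F. E. de Jeu and E. M. Opdam, Singular polynomials for finite reflection groups, \emph{Trans. Amer. Math. Soc.} 346 (1994).
\bibitem{En} N. Enomoto, Composition factors of polynomial representation of DAHA and $q$-decomposition numbers, \emph{J. Math. Kyoto Univ.} 49 (2009).
\bibitem{ES} P. Etingof and E. Stoica, Unitary representations of rational Cherednik algebras, with an appendix by S. Griffeth, \emph{Represent. Theory} 13 (2009).
\bibitem{James} G. D. James, \emph{The Representation Theory of the Symmetric Groups}, Lecture Notes in Math. 682, Springer, 1978.
\bibitem{JL} Th. Jolicoeur and J.-G. Luque, Highest weight Macdonald and Jack polynomials, \emph{J. Phys. A} 44 (2011), arXiv:1003.4858.
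\bibitem{Kas} M. Kasatani, Subrepresentations in the polynomial representation of the double affine Hecke algebra of type $GL_n$ at $t^{k+1}q^{r-1}=1$, \emph{Int. Math. Res. Not.} (2005).
\bibitem{Knop} F. Knop, Symmetric and non-symmetric quantum Capelli polynomials, \emph{Comment. Math. Helv.} 72 (1997).
\bibitem{Las} M. Lassalle, Coefficients binomiaux g\'en\'eralis\'es et polyn\^omes de Macdonald, \emph{J. Funct. Anal.} 158 (1998).
\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
\bibitem{Mar} D. Marshall, Symmetric and nonsymmetric Macdonald polynomials, \emph{Ann. Comb.} 3 (1999).
\bibitem{Mathas} A. Mathas, \emph{Iwahori--Hecke Algebras and Schur Algebras of the Symmetric Group}, Amer. Math. Soc., 1999.
\bibitem{Sahi} S. Sahi, Interpolation, integrality, and a generalization of Macdonald's polynomials, \emph{Int. Math. Res. Not.} (1996).
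\end{thebibliography}
\end{document}
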